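\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\res}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Ternary cyclotomic coefficients in residue classes]{Sharp bounds on ternary cyclotomic coefficients in residue classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the extreme coefficients of the cyclotomic polynomials $\Phi_{pqr}$, where $p<q,r$ and the residues of $q$ and $r$ modulo $p$ are prescribed. For every pair of residues we determine them up to a bounded factor. For almost all pairs we obtain an asymptotic formula, with an error term of the best possible order. We also prove that, for large $p$, the number of pairs of residues for which Beiter's bound $\frac{p+1}{2}$ can fail has exact order $p$.
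\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and let $q,r>p$ be distinct primes. Write
$$\Phi_{pqr}(x)=\sum_n a_{pqr}(n)x^n$$
and
$$A_+=\max_n a_{pqr}(n);\quad A_-=\min_n a_{pqr}(n);\quad A=\max\{A_+,-A_-\}.$$
The inequality $A\le p-1$ goes back to Bang \cite{bang}. Beiter \cite{beiter} expected a stronger one.

\begin{conjecture}\label{HB}
$A\le\frac{p+1}{2}$.
\end{conjecture}

Gallot and Moree \cite{gm} disproved it for every $p\ge11$. They proposed instead the bound
\begin{equation}\label{23}
A\le\tfrac23p
\end{equation}
and showed that the constant $\frac23$ cannot be lowered. A proof of (\ref{23}) was posted by Zhao and Zhang \cite{zz} and worked out in full by Juran, Moree, Riekert, Schmitz and V\"ollmecke \cite{jmrsv}.

Finer bounds depend on the pair of residues of $q$ and $r$ modulo $p$. We call such a pair a \emph{class}, so there are $(p-1)^2$ classes. For real $x$, let $\res{x}\in[0,p)$ be its residue modulo $p$ and let $\|x\|$ be its distance from $p\Z$. Let $q'$, $r'$ be the inverses of $q$, $r$ modulo $p$ and put
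$$\alpha=\min\{\|q'\|,\|r'\|\};\quad \beta=\max\{\|q'\|,\|r'\|\}.$$
Improving on Bachman \cite{bachman}, Bzd\c{e}ga \cite{bzdega} proved that
\begin{equation}\label{BB}
A\le\min\{2\alpha+\beta,\,p-\beta\}
\end{equation}
(our $\beta$ is denoted there by $\beta^*$). To our knowledge, this bound and its refinement by means of (\ref{23}) in \cite{jmrsv} are the best ones available for a general class.

The aim of this paper is to find the true size of the coefficients in a given class. It is governed by two numbers:
$$\mu=\max\big\{\alpha,\ \min\{2\alpha,\,p-2\alpha,\,\beta\}\big\};\qquad
E=\max_{1\le t<p}\ \min\left\{\frac{\beta}{t},\ \frac{p}{\|tqr\|}\right\}.$$
We always have $\mu<\frac p2$ and $\sqrt\beta\le E\le\beta$. In a typical class $\mu$ has order $p$, whereas the average of $E$ over all classes is at most $3\sqrt p$.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that
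$$A\le\mu+CE.$$
\end{theorem}

\begin{theorem}\label{expl}
We have
$$A\le2\alpha+E+\min\{\alpha,2E\}+10\sqrt\beta.$$
\end{theorem}

Denote by $M_+$ and $M_-$ the largest values of $A_+$ and $-A_-$ as $(q,r)$ runs over the pairs of primes in a given class. These are the optimal bounds in terms of the class.

\begin{theorem}\label{low}
In every class
$$M_\pm\ge\max\{\mu,\,E-\alpha\}.$$
\end{theorem}

The three theorems together give, in every class,
\begin{equation}\label{asym}
M_\pm=\mu+O(E);\qquad M_\pm=E+O(\alpha+\sqrt\beta)
\end{equation}
and
\begin{equation}\label{order}
\tfrac13(\alpha+E)\le M_\pm\le3\alpha+11E.
\end{equation}
Here and below all implied constants are absolute.

In Section 4 we deduce the limiting distribution of $M_\pm/p$. The average of $M_\pm$ over all classes turns out to be $\frac{13}{54}p+O(\sqrt p)$, where (\ref{BB}) gives the upper bound $\frac{p+1}2$. We also show that $M_\pm-\mu\gg\sqrt p$ in a positive proportion of the classes, so the term $CE$ in Theorem \ref{main} has the right order.

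The bound (\ref{BB}) implies Conjecture \ref{HB} for about one third of the classes. In fact the conjecture holds for almost all of them.

\begin{theorem}\label{count}
Let $N(p)$ be the number of classes containing a counterexample to Conjecture \ref{HB}. Then $p\ll N(p)\ll p$ for all sufficiently large $p$.
\end{theorem}

The new part is the upper bound. The lower bound comes from the counterexamples of \cite{gm}, whose abundance was studied by Cobeli, Gallot, Moree and Zaharescu \cite{cgmz}.

We do not obtain a closed formula for $M_\pm$. Lemma \ref{model} expresses these numbers exactly as maxima of an explicit sum, but when neither formula in (\ref{asym}) has a dominant main term, we determine only their order of magnitude. We have not computed $C$, and for small $p$ or in special classes, such as those with $qr\equiv\pm1\pmod p$, the bound (\ref{BB}) remains the better one.

Our starting point is Bloom's formula \cite{bloom}, in the form given in \cite{bzdega}. We rewrite it as a sum over an arithmetic progression on a torus, and compare this sum with integrals over closed lines. A geometric method was used earlier by Duda \cite{duda} for the maximum of $A$ with $p$ and $q$ fixed, a quantity introduced by Gallot, Moree and Wilms \cite{gmw}. For $qr\equiv\pm1\pmod p$ we have $E=\beta$, and coefficients of this size appear in the examples of M\"oller \cite{moller} and Bachman \cite{bachman2}.

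\section{The sums $S$}

We write $[P]$ for $1$ if $P$ is true and for $0$ otherwise. Let $u,v$ be integers not divisible by $p$ and let $T\in\R$. To a point $(x,y)\in\R^2$ we attach a third coordinate $z=x-y-T$. Put $\psi(x)=\res x/p-\frac12$ and
\begin{equation}\label{f}
f(x,y)=\psi(x)-\psi(y)-\psi(z)+\frac12-\frac Tp=1+\left\lfloor\frac{\res x-\res y-T}{p}\right\rfloor.
\end{equation}
Define
$$\Delta g(x,y)=g(x,y)-g(x-v,y)-g(x-u,y-u)+g(x-u-v,y-u)$$
and $G=\frac12\Delta(f^2)$. For real $x_0,y_0,\theta$ let
$$x_j=x_0+juv;\quad y_j=y_0+j\theta;\quad z_j=x_j-y_j-T;\qquad S=\sum_{j=0}^{p-1}G(x_j,y_j).$$
The parameters $x_0,y_0,\theta,T$ are called \emph{generic} if none of the numbers $y_j$, $y_j-u$, $z_j$, $z_j-v$ with $0\le j<p$ lies in $p\Z$. Let $\mathcal S(u,v)$ be the set of values of $S$ at generic parameters.

The operator $\Delta$ annihilates functions of $y$ alone and functions of $z$ alone. Moreover, the $x_j$ run through $x_0+\Z$ modulo $p$. Hence
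\begin{equation}\label{zero}
\sum_{j=0}^{p-1}\Delta f(x_j,y_j)=0.
\end{equation}
Thus $S$ does not change if a constant is added to $f$. In particular $S$ has period $p$ in $T$, and we may assume that $0\le T<p$. Then $f\in\{-1,0,1\}$ and $|G|\le1$.

\begin{lemma}\label{model}
The set $\mathcal S(u,v)$ consists exactly of the numbers $a_{pqr}(n)$, where $0\le n<pqr$ and $q,r>p$ are distinct primes with $qu\equiv rv\equiv1\pmod p$.
\end{lemma}

\begin{proof}
Take such $q,r,n$. Following \cite{bzdega}, define integers $0\le a_k<p$, $0\le b_k<q$, $0\le c_k<r$ and $F_k$ by
$$k+F_k\,pqr=a_kqr+b_krp+c_kpq.$$
Modulo $x^{pqr}$ we have
$$\Phi_{pqr}(x)\equiv(1-x^q)(1-x^r)(1+x+\dots+x^{p-1})\sum_{a,b,c\ge0}x^{aqr+brp+cpq},$$
which gives Bloom's formula
$$a_{pqr}(n)=\sum_{k=n-p+1}^n\big([F_k=0]-[F_{k-q}=0]-[F_{k-r}=0]+[F_{k-q-r}=0]\big).$$
All indices here lie strictly between $-(qr+rp+pq)$ and $pqr$, so all these values of $F$ belong to $\{0,1,2\}$.

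Let $\eta>0$ be small and put
\begin{equation}\label{par}
x_0=a_{n-p+1};\quad y_0=-\frac{pb_{n-p+1}}q-\eta;\quad\theta=-\frac{pb_1}q;\quad T=\frac n{qr}+2\eta.
\end{equation}
Let $k=n-p+1+j$ and $k'=k-ir-i'q$, where $i,i'\in\{0,1\}$. Then
\begin{align*}
\res{x_j-iu-i'v}&=a_{k'},\\
\res{y_j-iu}&=p-\frac{pb_{k'}+i}q-\eta,\\
\res{z_j-i'v}&=p-\frac{pc_{k'}+i'}r-\frac{n-k}{qr}-\eta.
\end{align*}
Indeed, these equalities hold modulo $p$, because $b_q=c_r=0$, $pb_r+qu\equiv1\pmod{pq}$ and $pc_q+rv\equiv1\pmod{pr}$. The last two right-hand sides lie in $(0,p)$, since $p\ge3$ and $0\le n-k<q$. So the parameters are generic, and substitution in (\ref{f}) gives
$$f(x_j-iu-i'v,\,y_j-iu)=F_{k'}-1.$$
As $[f=-1]=\frac12(f^2-f)$, Bloom's formula and (\ref{zero}) yield $a_{pqr}(n)=S$.

Conversely, take any generic parameters. Subtracting the fractional part of $x_0$ from both $x_0$ and $T$ changes none of the values of $f$ occurring in $S$, so we may assume that $x_0\in\Z$. By genericity $S$ is locally constant in $(y_0,\theta,T)$, and we may assume that $0<T<p$.

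By Dirichlet's theorem there is a large prime $q$ with $qu\equiv1\pmod p$. Choose integers $b$ and $\tilde b$, with $q\nmid b$, such that $-pb/q$ and $-p\tilde b/q$ are within $p/q$ of $\theta$ and $y_0$. Next choose a prime $r>q$ with $rv\equiv1\pmod p$ and $prb\equiv1\pmod q$, so that $b_1\equiv b\pmod q$. The conditions $a_{n-p+1}\equiv x_0\pmod p$ and $b_{n-p+1}\equiv\tilde b\pmod q$ fix $n$ modulo $pq$, so they can be met with $|n/(qr)-T|\le p/r$. For $q$ large and $\eta$ small, the parameters (\ref{par}) are as close as we wish, modulo $p$, to the given ones. Hence $0\le n<pqr$ and $a_{pqr}(n)=S$.
\end{proof}

The next lemma is a counterpart of the symmetries found by Kaplan \cite{kaplan} and used in \cite[Section 2]{jmrsv}.

\begin{lemma}\label{sym}
The set $\mathcal S(u,v)$ depends only on $u$ and $v$ modulo $p$, and
$$\mathcal S(u,v)=\mathcal S(v,u)=-\mathcal S(-u,v).$$
\end{lemma}

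\begin{proof}
The first assertion follows from the periodicity of $f$. To exchange $u$ and $v$, exchange $y$ and $z$. Replacing $u$ by $-u$ turns $G(x,y)$ into $-G(x+u,y+u)$, and the sign of the step $uv$ is restored by reversing the order of the indices $j$.
\end{proof}

From now on we take
$$u=\alpha;\quad v=\beta;\quad w=\alpha\beta,$$
so that $1\le\alpha\le\beta<\frac p2$ and $wqr\equiv\pm1\pmod p$. By Lemmas \ref{model} and \ref{sym}, the numbers $M_+$ and $M_-$ are, in some order, the largest generic values of $S$ and of $-S$.

As in \cite{bzdega}, we distinguish four ranges of the first coordinate:
$$I_1=[0,\alpha);\quad I_2=[\alpha,\beta);\quad I_3=[\beta,\alpha+\beta);\quad I_4=[\alpha+\beta,p).$$

\begin{lemma}\label{G}
Put $K(x,y)=[\res x<\alpha]\left(f(x,y)+\frac12\right)$. Then
$$G(x,y)=[\res y<\alpha]\big([\res z<\beta]-[\res{x-\alpha}<\beta]\big)+K(x-\beta,y)-K(x,y).$$
In particular $G=\pm\frac12$ if $\res x\in I_1\cup I_3$.
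\end{lemma}

\begin{proof}
Let $\epsilon=[\res y<\alpha]$ and $\epsilon'=[\res z<\beta]$. By (\ref{f}), the four values of $f$ entering $G$ are $f$, $f+d_1$, $f+d_2$ and $f+d_1+d_2+d$, where
$$d_1=[\res x<\beta]-\epsilon';\quad d_2=[\res x<\alpha]-\epsilon;\quad d=[\res x\in I_3]-[\res x\in I_1].$$
Therefore $G=d_1d_2+d(f+d_1+d_2)+\frac12d^2$. For $\res x$ in $I_1$, $I_2$, $I_3$, $I_4$ this equals, respectively,
$$\epsilon\epsilon'-f-\tfrac12;\qquad\epsilon(\epsilon'-1);\qquad\epsilon(\epsilon'-1)+(f+d_1)+\tfrac12;\qquad\epsilon\epsilon'.$$
Since $f+d_1=f(x-\beta,y)$, the formula follows. For the last assertion recall that $|G|\le1$.
\end{proof}

Let $\mathcal B=\{0\le j<p:\res{y_j}<\alpha\}$, and define the index $0\le j^*<p$ by $x_{j^*}\equiv x_j+\beta\pmod p$. Lemma \ref{G} gives $S=S_1+S_2$, where
\begin{align*}
S_1&=\sum_{j\in\mathcal B}\big([\res{z_j}<\beta]-[\res{x_j-\alpha}<\beta]\big),\\
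S_2&=\sum_{j:\,\res{x_j}<\alpha}\big(f(x_j,y_{j^*})-f(x_j,y_j)\big).
\end{align*}
For fixed $x$, any two values of $f(x,y)$ differ by at most $1$. A positive term of $S_1$ requires $\res{x_j-T}<\alpha+\beta$, and a negative one requires $\res{x_j-\alpha}<\beta$. Hence
\begin{equation}\label{triv}
|S_2|\le\alpha;\qquad|S|\le2\alpha+\beta\le3\beta.
\end{equation}

Now we integrate $G$ over closed lines of the torus $(\R/p\Z)^2$. Let $l\ge1$ and $m$ be coprime integers. The integral
$$J(\xi)=\int_0^pG(x+l\tau,y+m\tau)\,d\tau$$
depends on $(x,y)$ only through $\xi=mx-ly$ modulo $p$. We call the directions $(l,m)=(1,-1),(1,2),(2,1)$ \emph{special}.

\begin{lemma}\label{J}
We always have $|J(\xi)|\le\mu$. Moreover:
\begin{enumerate}
\item[(a)] if $(l,m)$ is not special then $|J(\xi)|\le\frac p4$, and if $(l,m)=(2,1)$ then $|J(\xi)|\le\alpha$;
\item[(b)] if $(l,m)$ is special and $\sigma=\pm1$, then there is $\xi^*$ such that $\sigma J(\xi)\le\frac p2-\|\xi-\xi^*\|$ for all $\xi$;
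\item[(c)] for $T=\frac p2$ and a suitable special direction, $J$ takes both values $\pm\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k=l-m$, so that $z$ moves with speed $k$ along the line. We obtain $J$ by applying $\Delta$ to the function
$$W=\frac12\int_0^pf(x+l\tau,y+m\tau)^2\,d\tau,$$
which depends only on $\xi$. If $m=0$ or $k=0$, then $\xi$ is a function of $y$ alone or of $z$ alone, so $J=0$.

Let $mk\ne0$. Put $B(\xi)=\frac p2\left(\psi(\xi)^2-\frac1{12}\right)$. This function is even and continuous, and $B'=\psi$ outside $p\Z$. Multiplying Fourier series gives the classical Franel integral
$$\int_0^p\psi(x+l\tau)\psi(y+m\tau)\,d\tau=\frac{p}{lm}\sum_{h\ne0}\frac{e^{2\pi ih\xi/p}}{4\pi^2h^2}=\frac{B(\xi)}{lm}.$$
The numbers $l,m,k$ are pairwise coprime, $mz-ky=\xi-mT$ and $lz-kx=\xi-lT$. So by (\ref{f})
$$W=\mathrm{const}+\frac{B(\xi-mT)}{mk}-\frac{B(\xi)}{lm}-\frac{B(\xi-lT)}{lk}.$$
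The two shifts in $\Delta$ change $\xi$ by $-m\beta$ and $k\alpha$. Thus
\begin{equation}\label{JH}
J(\xi)=\frac{lH(\xi-mT)-kH(\xi)-mH(\xi-lT)}{lmk},
\end{equation}
where
$$H(\xi)=B(\xi)-B(\xi-m\beta)-B(\xi+k\alpha)+B(\xi-m\beta+k\alpha).$$

Let $b\le c$ be the numbers $\|m\beta\|$ and $\|k\alpha\|$. Up to sign and translation, $H$ equals $B(\xi)-B(\xi-b)-B(\xi-c)+B(\xi-b-c)$. The latter function has slopes $1,0,-1,0$ on the intervals $(0,b)$, $(b,c)$, $(c,b+c)$, $(b+c,p)$. Hence $H$ is $1$-Lipschitz, $\max H-\min H=b$, and the two extreme values are taken at some points which differ by $\frac p2$.

The coefficients in the numerator of (\ref{JH}) add up to zero. It follows that $|J|\le b/P$, where $P$ is the product of the two smallest of the numbers $l,|m|,|k|$. We have $P=1$ exactly for the special directions. For $(1,-1)$ we have $b=\min\{2\alpha,p-2\alpha,\beta\}$, for $(1,2)$ we have $b\le\alpha$, and for $(2,1)$ we have $b=\alpha$. So $|J|\le\mu$ in these cases. In each of them
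$$J(\xi)=H(\xi')-\tfrac12H(\xi'-T)-\tfrac12H(\xi'+T),$$
with $\xi'=\xi$ or $\xi'=\xi-T$. For $T=\frac p2$ this takes the values $\pm b$, which proves (c). If $\sigma H$ has its minimum at $\zeta$, then
$$\sigma J(\xi)\le\sigma H(\xi')-\sigma H(\zeta)\le\|\xi'-\zeta\|=\tfrac p2-\left\|\xi'-\zeta-\tfrac p2\right\|,$$
which proves (b).

Finally let $P\ge2$. Then $|J|\le\frac p4$, completing (a). If $|k|$ is one of the two factors of $P$, then $|J|\le|k|\alpha/P\le\alpha\le\mu$. Otherwise $P=l|m|$ and $|k|=l+|m|\le2P$, so $|J|\le\min\{2\alpha,\beta,\frac p4\}$. This is at most $\mu$, because $\alpha\ge\frac p4$ or $p-2\alpha\ge\frac p4$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{expl}}

Consider the lattice
$$\Lambda=\{(s,t)\in\Z^2:t\equiv sw\pmod p\}$$
of determinant $p$. For $V>0$ put
$$E(V)=\max_{(s,t)\in\Lambda\setminus\{0\}}\min\left\{\frac p{|s|},\frac V{|t|}\right\},$$
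where division by zero gives $+\infty$. The vector $(p,0)$ shows that $E(V)\ge1$. We have $E(\beta)=E$, since the vectors with $t=0$ or $|t|\ge p$ contribute at most $1$, while $E\ge1$. Minkowski's convex body theorem, applied to the box $|s|\le p/\sqrt\beta$, $|t|\le\sqrt\beta$, gives $E\ge\sqrt\beta$.

We need some elementary facts about counting lattice points in the plane.

\begin{lemma}\label{plane}
Let $\mathcal L$ be a translate of a plane lattice of determinant $D$, let $e$ be a primitive vector of this lattice, and let $\Omega$ be a bounded convex set of area $|\Omega|$. Call the lines parallel to $e$ through the points of $\mathcal L$ rows. Suppose that the chords of $\Omega$ parallel to $e$ have length at most $R|e|$, and that every translate of $\Omega$ meets at most $L$ rows. Then:
\begin{enumerate}
\item[(a)] $\#(\Omega\cap\mathcal L)$ differs from $|\Omega|/D$ by at most $R+L$;
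\item[(b)] $\#(\Omega\cap\mathcal L)$ changes by at most $R+2L$ when $\Omega$ is translated;
\item[(c)] all but at most $|\Omega|/D+L$ points of $\Omega\cap\mathcal L$ lie in one row.
\end{enumerate}
In particular, if $\Omega$ has diameter $O(1)$ and all nonzero lattice vectors have length at least $\lambda$, then
\begin{equation}\label{disc}
\#(\Omega\cap\mathcal L)=|\Omega|/D+O(1+1/\lambda).
\end{equation}
\end{lemma}

\begin{proof}
For (a)--(c) we may assume that $\mathcal L=\Z^2$ and $e=(0,1)$. Let $\ell(\tau)$ be the length of the chord of $\Omega$ with abscissa $\tau$. Then $\#(\Omega\cap\mathcal L)$ differs from $\sum_{k\in\Z}\ell(k)$ by at most $L$. The sets $U_h=\{\tau:\ell(\tau)>h\}$ are intervals, and
$$\sum_{k\in\Z}\ell(k)=\int_0^R\#(U_h\cap\Z)\,dh;\qquad|\Omega|=\int_0^R|U_h|\,dh.$$
The number of integers in an interval differs by at most $1$ from its length, and also from the number of integers in any of its translates. This gives (a) and (b). An integer $k_0$ maximizing $\ell(k)$ lies in every $U_h$ that contains an integer. Hence $\sum_{k\ne k_0}\ell(k)\le|\Omega|$, which gives (c).

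For (\ref{disc}) apply (a) with a shortest vector $e$. The rows are then at least $\frac{\sqrt3}2|e|$ apart.
\end{proof}

Note that for $e=(e_1,e_2)$, a rectangle with horizontal side $h_1$ and vertical side $h_2$ meets at most $1+(h_1|e_2|+h_2|e_1|)/D$ rows.

\begin{proof}[Proof of Theorem \ref{expl}]
The elements of $\mathcal B$ correspond to the points of
$$(0,y_0)+\Z(1,\theta)+\Z(0,p)$$
in the rectangle $[0,p)\times[0,\alpha)$. By Minkowski's theorem the underlying lattice has a primitive vector $(s,\kappa)$ with $|s|\le p/\sqrt\alpha$ and $|\kappa|\le\sqrt\alpha$. Clearly $s\ne0$. By Lemma \ref{plane}(c), all but at most $\alpha+2\sqrt\alpha+1$ of these points form a progression
$$(j_0+is,\ \res{y_{j_0}}+i\kappa),\qquad 0\le i\le N.$$
Let $S'$ be the part of $S_1$ coming from this progression. By (\ref{triv}),
\begin{equation}\label{step1}
|S|\le2\alpha+2\sqrt\alpha+1+|S'|.
\end{equation}
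We may assume that $N\ge1$, as otherwise $|S'|\le1$. We have $N|s|<p$ and $N|\kappa|<\alpha$.

Let $\mathcal L=(0,x_{j_0})+\Z(1,sw)+\Z(0,p)$. Put $\Omega_c=[0,N]\times[c,c+\beta)$ and
$$\Omega'=\{(i,x)\in\R^2:0\le i\le N,\ \ 0\le x-\res{y_{j_0}}-i\kappa-T<\beta\}.$$
Then
$$S'=\#(\Omega'\cap\mathcal L)-\#(\Omega_\alpha\cap\mathcal L).$$
The parallelogram $\Omega'$ has the same area as $\Omega_c$ and lies in an $N\times2\beta$ rectangle.

Put $\rho=\sqrt{N\beta/p}\le\sqrt\beta$. The lattice underlying $\mathcal L$ has a primitive vector $(d,t)$ with $|d|\le N/\rho$ and $|t|\le\beta/\rho$. Since $(ds,t)\in\Lambda\setminus\{0\}$, we have
$$\min\left\{\frac N{|d|},\frac\beta{|t|}\right\}\le\min\left\{\frac p{|ds|},\frac\beta{|t|}\right\}\le E.$$
So Lemma \ref{plane} applies to $\Omega_c$ with $R=E$, $L=1+2\sqrt\beta$, and to $\Omega'$ with $R=2E$, $L=1+3\sqrt\beta$. Part (a) gives
$$|S'|\le3E+5\sqrt\beta+2.$$

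On the other hand, for $j\in\mathcal B$ the difference $[\res{z_j}<\beta]-[\res{x_j-T}<\beta]$ can be positive only if $\res{x_j-T}\in I_3$, and negative only if $\res{x_j-T}\in I_1$. Thus $\#(\Omega'\cap\mathcal L)$ and $\#(\Omega_T\cap\mathcal L)$ differ by at most $\alpha$. Part (b) now gives
$$|S'|\le\alpha+E+4\sqrt\beta+2.$$
The theorem follows from these two bounds and (\ref{step1}).
\end{proof}

For Theorem \ref{main} we work in $\R^3$, with coordinates $(j,x,y)$. Let
$$\Gamma=\Z(1,w,\theta)+\Z(0,p,0)+\Z(0,0,p);\qquad\Gamma_0=(0,x_0,y_0)+\Gamma.$$
By Lemma \ref{G} and (\ref{f}), $G$ is the periodization modulo $p\Z^2$ of a linear combination $\sum_i\gamma_i\mathbf 1_{\Omega_i}$. It has $O(1)$ terms and bounded coefficients, and each $\Omega_i$ is a convex polygon, with part of its boundary, lying in a $2\beta\times p$ rectangle. With $P_i=[0,p)\times\Omega_i$ we get
\begin{equation}\label{prisms}
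S=\sum_i\gamma_i\,\#(P_i\cap\Gamma_0);\qquad\sum_i\gamma_i\operatorname{vol}P_i=0.
\end{equation}
The second equality holds because $G=\frac12\Delta(f^2)$ has mean value zero.

We use the Euclidean norms
$$|(j,x,y)|_V=\sqrt{(j/p)^2+(x/V)^2+(y/p)^2}.$$
For a nonzero $e=(j,x,y)\in\Gamma$, either $(j,x)\in\Lambda\setminus\{0\}$ or $|y|\ge p$. Hence
\begin{equation}\label{short}
|e|_V\ge1/E(V)\qquad\text{for } e\in\Gamma\setminus\{0\}.
\end{equation}

\begin{lemma}\label{tri}
At least one of the following holds:
\begin{enumerate}
\item[(i)] $|S|\le\frac12\beta$;
\item[(ii)] $\beta\ll E$;
\item[(iii)] there are coprime integers $l\ge1$ and $m$, an integer $d\ge1$ and real numbers $c$ and $\kappa=O(1)$ such that $S=\overline S+O(E)$, where
$$\overline S=\frac1{dp}\sum_{i=0}^{d-1}\int_0^pJ\left(\frac{c+\kappa j+ip}d\right)dj$$
and $J$ is taken in the direction $(l,m)$.
\end{enumerate}
\end{lemma}

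\begin{proof}
We measure lengths and volumes with the norm $|\cdot|_\beta$. Then the $P_i$ have diameter $O(1)$ and $\det\Gamma=1/\beta$. By reduction theory \cite{cassels}, $\Gamma$ has a basis with
$$|e_1|_\beta\le|e_2|_\beta\le|e_3|_\beta;\qquad|e_1|_\beta|e_2|_\beta|e_3|_\beta\ll\det\Gamma.$$
Let $\varepsilon_0>0$ be a small absolute constant.

\medskip\noindent
\textbf{Case 1:} $|e_3|_\beta\le\varepsilon_0$.\\
Tile the space by fundamental parallelepipeds. Those meeting the boundary of $P_i$ have total volume $O(\varepsilon_0)$, so
$$\#(P_i\cap\Gamma_0)=\beta\operatorname{vol}P_i+O(\varepsilon_0\beta).$$
By (\ref{prisms}) we get $S\ll\varepsilon_0\beta$. We fix $\varepsilon_0$ so that this implies (i).

\medskip\noindent
\textbf{Case 2:} $|e_3|_\beta>\varepsilon_0$.\\
Let $\phi=m_0x-l_0y-\kappa j$ be the linear form with $\phi(e_1)=\phi(e_2)=0$ and $\phi(e_3)=\pm p$, the sign being chosen so that $l_0\ge0$. Since $\phi(\Gamma)=p\Z$, the numbers $l_0$ and $m_0$ are integers. For some $c$, the set $\Gamma_0$ lies on the family of parallel planes
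$$\Sigma=\{(j,x,y):m_0x-l_0y\equiv c+\kappa j\pmod p\},$$
and it meets each of them in a translate of $\Z e_1+\Z e_2$. The distance between neighbouring planes is at least $\det\Gamma/(|e_1|_\beta|e_2|_\beta)\gg1$. It is also the reciprocal of the ordinary length of $(\kappa,m_0\beta/p,l_0)$. Therefore
$$|\kappa|\ll1;\quad|m_0|\ll p/\beta;\quad l_0\ll1,$$
and each $P_i$ meets $O(1)$ of the planes.

If $l_0=0$, then $\phi(1,w,\theta)\in p\Z$ shows that $(m_0,\kappa)\in\Lambda\setminus\{0\}$. This gives (ii).

Let $l_0\ge1$. Denote by $\nu$ the area measure on $\Sigma$, scaled so that the parallelogram spanned by $e_1$ and $e_2$ has measure $1$. Applying (\ref{disc}) and (\ref{short}) in each plane, we obtain $S=\overline S+O(E)$ with
\begin{equation}\label{Sbar}
\overline S=\sum_i\gamma_i\,\nu(P_i)=\int_{[0,p)^3}G\,d\nu.
\end{equation}
The measure $\nu$ is $\Gamma$-invariant, so every fundamental domain of $\Gamma$, in particular $[0,1)\times[0,p)^2$, has measure $1$. With $y$ taken modulo $p$, the set $\Sigma$ consists of $l_0$ sheets over the $(j,x)$-plane. Hence $d\nu=dj\,dx/(l_0p)$ on each sheet.

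Write $(l_0,m_0)=(dl,dm)$, where $d=\gcd(l_0,m_0)$. For fixed $j$, the slice of $\Sigma$ consists of the $d$ closed lines
$$mx-ly\equiv(c+\kappa j+ip)/d\pmod p,\qquad0\le i<d.$$
The integral of $G\,dx$ over such a line is $l$ times the corresponding value of $J$. So (\ref{Sbar}) is the expression in (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\beta\ge2\alpha$ then $\alpha<\frac p4$ and $\mu=2\alpha$, so Theorem \ref{expl} gives $A\le\mu+13E$.

If $\beta<2\alpha$, we use Lemma \ref{tri}. In case (i) we have $|S|<\alpha\le\mu$. In case (ii) we have $|S|\le3\beta\ll E$ by (\ref{triv}). In case (iii), $\overline S$ is an average of values of $J$, so $|\overline S|\le\mu$ by Lemma \ref{J}.
\end{proof}

\section{The size of $M_\pm$}

Here we construct large coefficients, and then describe the behaviour of $M_\pm$ as the class varies. Each construction gives generic values of $S$ of both signs, so it applies to $M_+$ and $M_-$ alike.

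\begin{proof}[Proof of Theorem \ref{low}]
Take $T=\frac p2$ and a special direction $(l,m)$ as in Lemma \ref{J}(c). Choose an integer $g$ with $lg\equiv w\pmod p$. For every $\tau$,
$$S(\tau)=\sum_{j=0}^{p-1}G\big(x+l(\tau+jg),\ y+m(\tau+jg)\big)$$
is one of the sums $S$, and it is generic for all but finitely many $\tau\in[0,1]$. Since $jg$ runs through all residues modulo $p$, we have $\int_0^1S(\tau)\,d\tau=J(\xi)$. Choosing $\xi$ with $J(\xi)=\pm\mu$, we get $M_\pm\ge\mu$.

For the second bound we may assume that $E>\alpha$. Take $(s,t)\in\Lambda$ with $s\ge1$ and $\min\{p/s,\beta/|t|\}=E$, and let $N=\lceil E\rceil-1$. Then $Ns<p$, $N|t|<\beta$ and $p/s>\alpha$. For small $\eta>0$ put
$$\theta=\frac{p+\eta}s;\qquad y_0=\alpha-\left(N+\tfrac12\right)\eta.$$
If $s\nmid j$ then $\res{y_j}\in(\alpha,p)$, while $\res{y_{is}}=\alpha+(i-N-\frac12)\eta$. Hence $\mathcal B=\{0,s,\dots,Ns\}$.

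Modulo $p$, the $x_j$ with $j\in\mathcal B$ lie in an arc shorter than $\beta$, and so do the $z_j$ with $j\in\mathcal B$. The choice of $x_0$ and $T$ allows us to place these two arcs independently. Since $\beta<p-\beta$, we can make all terms of $S_1$ equal to $1$, or all equal to $-1$, with generic parameters. By (\ref{triv}) we obtain $M_\pm\ge N+1-\alpha\ge E-\alpha$.
\end{proof}

The formulas (\ref{asym}) are now immediate. For (\ref{order}) we use $\sqrt\beta\le E$ and $3M_\pm\ge2\alpha+(E-\alpha)$.

\begin{corollary}\label{dist}
As $p\to\infty$, the proportion of classes with $M_+\le cp$ tends to
$$D(c)=\left\{
\begin{array}{ll}
2c,&\text{if}\quad0\le c\le\frac13;\\
1-3(1-2c)^2,&\text{if}\quad\frac13\le c\le\frac12;\\
1,&\text{if}\quad c\ge\frac12.
\end{array}\right.$$
The average of $M_+$ over all classes is $\frac{13}{54}p+O(\sqrt p)$. The same holds for $M_-$ and for $\max\{M_+,M_-\}$.
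\end{corollary}

\begin{proof}
If $E\ge Q$, then $tqr\equiv s\pmod p$ with $1\le t\le p/(2Q)$ and $0<|s|\le p/Q$. This leaves at most $p^2/Q^2$ residues for $qr$. So the proportion of classes with $E\ge Q$ is at most $2p/Q^2$, and the average of $E$ is at most
$$\sqrt p+\int_{\sqrt p}^\infty\frac{2p}{Q^2}\,dQ=3\sqrt p.$$
By (\ref{asym}), it is enough to prove the assertions for $\mu$.

The point $(x,y)=(\alpha/p,\beta/p)$ becomes uniformly distributed in the triangle $0\le x\le y\le\frac12$, of area $\frac18$. Let $0\le c\le\frac12$. The inequality $\mu\le cp$ means that $x\le c$ and at least one of $y\le c$, $x\le\frac c2$, $x\ge\frac{1-c}2$ holds. This region has area
$$\frac{c^2}2+\left(\frac12-c\right)\left(\frac c2+\max\left\{0,\frac{3c-1}2\right\}\right)=\frac{D(c)}8.$$
Finally, $\mu/p$ is a Lipschitz function of $(x,y)$, so its average is
$$\int_0^{1/2}(1-D(c))\,dc+O(1/p)=\frac29+\frac1{54}+O(1/p)=\frac{13}{54}+O(1/p).\qedhere$$
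\end{proof}

One more construction shows that the error $\sqrt p$ really occurs.

\begin{lemma}\label{excess}
If $(s,t)\in\Lambda$, $s\ge1$ and $p|t|/s<\beta-2\alpha$, then
$$M_\pm\ge2\alpha+\frac{\res{-s\alpha}}s.$$
\end{lemma}

\begin{proof}
Take $T=\frac p2$ and $\theta=t/s-w$. The numbers $\xi_j=x_j+y_j=\xi_0+jt/s$ lie in an interval shorter than $\beta-2\alpha$. For $0\le x<\alpha$ we have $f(x,y)=-[\res y>x+\frac p2]$.

First choose $\xi_0$ so that all $\xi_j$ lie in $(2\alpha,\beta)$. For $\xi$ in this interval and $0\le x<\alpha$ we have $f(x,\xi-x)=0$ and $f(x,\xi-x-\beta)=-1$, so $S_2=-\alpha$. For $j\in\mathcal B$ we have $\res{x_j}\in(\alpha,\beta)$ and $\res{z_j}>\frac p2$, so $S_1=-\#\mathcal B$.

Next choose $\xi_0$ so that all $\xi_j$ lie in $(\frac p2+2\alpha,\frac p2+\beta)$. Now $f(x,\xi-x)=-1$ and $f(x,\xi-x-\beta)=0$, so $S_2=\alpha$. For $j\in\mathcal B$ we have $\res{x_j}>\frac p2+\alpha$ and $\res{z_j}<\beta$, so $S_1=\#\mathcal B$.

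In both cases $y_0$ is still free. Since $s\theta\in p\Z$, the residues $\res{j\theta}$ lie among $s$ equally spaced points of the circle $\R/p\Z$. Put $k=\lceil s\alpha/p\rceil$. Some $k$ consecutive points account for at least $kp/s$ indices $j$, and they lie in an arc of length $(k-1)p/s<\alpha$. So we can choose generic parameters with
$$\#\mathcal B\ge kp/s=\alpha+\res{-s\alpha}/s.\qedhere$$
\end{proof}

We shall use a standard consequence of Weil's bound on Kloosterman sums, see \cite[Theorem 13]{shp}. If $p\nmid c$ and $U,U'$ are sets of at most $p$ consecutive integers, then uniformly
\begin{equation}\label{kl}
\#\{(g,h)\in U\times U':gh\equiv c\pmod p\}=\frac{\#U\cdot\#U'}p+O(p^{1/2+o(1)}).
\end{equation}

\begin{corollary}\label{sqrt}
For large $p$ there are $\gg p^2$ classes with $M_\pm\ge\mu+\frac1{100}\sqrt p$. Thus the average of $M_\pm-\mu$ has exact order $\sqrt p$.
\end{corollary}

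\begin{proof}
There are $\gg p$ coprime pairs $(s,t)$ with $\frac12\sqrt p<s<\sqrt p$ and $1\le t<\frac1{12}\sqrt p$. They give distinct residues $t/s$ modulo $p$, as $|ts'-t's|<p$ for any two of them. By (\ref{kl}), for each pair the congruence $s\alpha\beta\equiv t\pmod p$ has $\frac p{72}+o(p)$ solutions with $1\le\alpha\le\frac p{12}$ and $\frac p3\le\beta<\frac p2$. At most $\frac p{100}$ of them have $\res{-s\alpha}<\frac p{100}$. For the remaining ones we apply Lemma \ref{excess}, noting that $\mu=2\alpha$ and $pt/s<\frac p6\le\beta-2\alpha$.
\end{proof}

\section{Proof of Theorem \ref{count}}

Put $X=\frac p2-\mu$, so that $X\ge\frac12$. By Theorem \ref{main}, a counterexample to Conjecture \ref{HB} must have $E\gg X$. We first obtain a more restrictive condition.

\begin{lemma}\label{near}
If $|S|\ge\frac p2$, then there is $(s,t)\in\Lambda$ with $1\le t\ll1$ and $|s|\ll p/X$.
\end{lemma}

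\begin{proof}
It suffices to find $V\ge X$ with $E(V)\gg V$. Indeed, this gives a nonzero $(s,t)\in\Lambda$ with $0\le t\ll1$ and $|s|\ll p/X$. If $t=0$, then $|s|\ge p$ and $X\ll1$, so we can take instead a vector with $t=1$ and $|s|<p$.

Let $\varepsilon>0$ be a small absolute constant. If $E\ge\varepsilon p$, we take $V=p$. So assume that $E<\varepsilon p$. By (\ref{triv}) we have $\beta\ge\frac p6$, so cases (i) and (ii) of Lemma \ref{tri} are impossible. We are in case (iii), and we keep the notation of its proof.

Let $\sigma$ be the sign of $S$ and put $\delta=\frac p2-\sigma\overline S$. Then
\begin{equation}\label{delta}
X\le\delta\le|S-\overline S|\ll\varepsilon p,
\end{equation}
so we may assume that $\delta<\frac p6$. By Lemma \ref{J}(a) the direction $(l,m)$ is special. By Lemma \ref{J}(b), the average of $\|\xi-\xi^*\|$ over the arguments $\xi=(c+\kappa j+ip)/d$ occurring in $\overline S$ is at most $\delta$.

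These arguments are invariant, modulo $p$, under the shift by $\lfloor d/2\rfloor p/d$. If $d\ge2$, this shift lies between $\frac p3$ and $\frac p2$, and the triangle inequality shows that the average is at least $\frac p6$. Hence $d=1$. Now $\xi$ runs over an interval of length $|\kappa|p$, where $\kappa=O(1)$, so the average is $\gg|\kappa|p$. Therefore
$$|\kappa|p\ll\delta.$$

The function $G$ is locally constant except where one of the numbers
$$x,\ \ x-\alpha,\ \ x-\beta,\ \ x-\alpha-\beta,\ \ y,\ \ y-\alpha,\ \ z,\ \ z-\beta$$
lies in $p\Z$. On $\Sigma$ we have
$$ly\equiv mx-c-\kappa j;\qquad lz\equiv(l-m)x+c+\kappa j-lT\pmod p,$$
with $|m|,|l-m|\in\{1,2\}$. So all the exceptional points of $\Sigma\cap[0,p)^3$ have $x$ in $O(1)$ intervals of length $O(\delta)$. We call these intervals \emph{short}. The rest of $[0,p)$ consists of $O(1)$ intervals $I$, and $G$ is constant on each of the $l$ sheets of $\Sigma$ over $[0,p)\times I$.

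Suppose that $l=2$. Then $\sigma\overline S\le\alpha$ by Lemma \ref{J}(a), so $|I_2|+|I_4|=p-2\alpha\le2\delta$. We have
$$\delta=\int_{[0,p)^3}\left(\tfrac12-\sigma G\right)d\nu.$$
The integrand is at least $-\frac12$ everywhere, and by Lemma \ref{G} it is $0$ or $1$ over $I_1\cup I_3$. Thus an interval $I\subset I_1\cup I_3$ over which the two sheets carry different values of $G$ satisfies $\frac12|I|\le2\delta$. We add such intervals, and those contained in $I_2\cup I_4$, to the short ones.

For both values of $l$, the function $G$ now takes a single value on the part of $\Sigma$ over each remaining interval $I$. This part has $\nu$-measure $|I|$, and $\res{x_j}\in I$ for $|I|+O(1)$ indices $j$. So $I$ contributes $O(1)$ to $S-\overline S$.

The parts of the $P_i$ in which $\res x$ belongs to a short interval form $O(1)$ convex sets. Each has diameter $O(1)$ in the norm $|\cdot|_\delta$ and meets $O(1)$ planes of $\Sigma$. By (\ref{disc}) and (\ref{short}), they contribute $O(E(\delta))$ to $S-\overline S$. Since $E(\delta)\ge1$, we conclude from (\ref{delta}) that $\delta\ll E(\delta)$, and we can take $V=\delta$.
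\end{proof}

We turn to the upper bound on $N(p)$. Each pair $(\alpha,\beta)$ comes from at most $8$ classes, so it is enough to count the pairs for which $|S|\ge\frac p2$ is possible.

Put $k=2$ if $\mu=\alpha$, and $k=4$ otherwise. By the definition of $\mu$, the odd integers
$$g=p-k\alpha;\qquad h=p-2\beta$$
satisfy $|g|,|h|\le2X$. Lemma \ref{near} gives
\begin{equation}\label{cong}
sgh\equiv2kt\pmod p;\qquad1\le t\ll1;\qquad|s|\ll p/X.
\end{equation}
For large $p$ we have $p\nmid2kt$, and so $p\nmid s$. We count the triples $(k,g,h)$ with $Y\le X<2Y$, where $Y=\frac12,1,2,4,\dots$ and $Y<\frac p2$.

\medskip\noindent
\textbf{Case 1:} $Y\le p^{9/10}$.\\
The product $sgh$ is a nonzero integer of size $O(pY)$ lying in one of $O(1)$ residue classes modulo $p$. It has $O(Y)$ possible values, and by the divisor bound each has $O(p^{1/20})$ factorizations into three integers. All such $Y$ together contribute $O(p^{19/20})$.

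\medskip\noindent
\textbf{Case 2:} $Y>p^{9/10}$.\\
There are $O(p/Y)$ choices of $(k,s,t)$. By (\ref{kl}), each of them leaves $O(Y^2/p)$ solutions $(g,h)$ of (\ref{cong}). This gives $O(Y)$ triples, and all such $Y$ together contribute $O(p)$.

\medskip
Hence $N(p)\ll p$.

For the lower bound we quote the main theorem of \cite{gm}. Suppose that $bb'\equiv1\pmod p$, $1\le b'<b\le\frac{p-3}2$ and $p\le b+2b'+1$. Then for every sufficiently large prime $q\equiv b\pmod p$ there is a prime $r>q$ such that $b-p$ is a coefficient of $\Phi_{pqr}$, and so $A>\frac{p+1}2$. For large $p$ the inequalities hold whenever $0.4p\le b\le0.45p$ and $0.3p\le b'\le0.35p$. By (\ref{kl}) there are $\gg p$ such residues $b$, which completes the proof of Theorem \ref{count}. \qed

\end{document}
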